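\documentclass[aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Maximum latency of time-delay feedback control to all orders in the gain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
First-order perturbation theory predicts that extended time-delay autosynchronization (ETDAS) fails before the latency of the feedback loop reaches $1/\lambda$, where $\lambda$ is the growth rate of the uncontrolled orbit. We treat the problem without expanding in the gain. For every unstable orbit with distinct Floquet multipliers we prove that there is a finite latency beyond which no coupling with the period of the orbit, however strong, achieves control. For weakly unstable orbits this maximum latency is asymptotically $(\ln 16)/\lambda\approx 2.77/\lambda$, whatever the dimension of the system and the memory parameter of the controller. We construct gain profiles that approach this value.
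\end{abstract}

\maketitle

\section{Introduction}

An unstable periodic orbit (UPO) of period $\tau$ can often be stabilized by feeding back the difference between a signal and its value one period earlier. This is the method of Pyragas \cite{PYR92}. Its extension ETDAS, due to Socolar, Sukow, and Gauthier \cite{SOC94}, adds older differences with weights $R^k$. In fast systems the performance of both schemes is limited by the latency time $t_l$ that passes between measurement and actuation \cite{SUK97}.

Just et al.\ \cite{JUS99} analyzed this limitation for $R=0$, and H\"ovel and Socolar \cite{HOE03} did so for ETDAS. For a flip orbit with growth rate $\lambda$, they found that control requires
\begin{equation}\label{first}
t_l\le \frac1\lambda-\frac{\tau}{2}\,\frac{1-R}{1+R}.
\end{equation}
The derivation keeps only the first order in the gain, and the comparison with experiment in Ref.~\cite{HOE03} shows that higher orders matter. Equation~(\ref{first}) thus leaves open both whether the exact problem has a maximum latency and how large it is.

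Later work has treated latency for steady states \cite{HOE05,DAH07} and for maps \cite{CLA07}, where the characteristic equation is explicit. Sieber \cite{SIE16} showed that, without latency, a gain modulated with the period of the orbit allows ETDAS to stabilize generic orbits. Latency limits can be avoided by predicting the state from stored control signals, or by modulating the gain with a period longer than the latency \cite{CLA07,INS08,ZHO22}. These schemes change the controller. In ETDAS the coupling has the period of the orbit, even when the gain depends on the state.

Here we show that a maximum latency exists to all orders, and that near the onset of instability its value is $(\ln 16)/\lambda$ rather than $1/\lambda$. The number 16 comes from a classical theorem on functions that omit a value \cite{NEH47}. Results of that type have been applied to simultaneous stabilization \cite{BLO95,BER13} and to delayed feedback for maps \cite{DMI18}. The main difficulty in the present problem is that strong feedback mixes the Floquet modes, so that there is at first no single-valued function to which the theorem could be applied.

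\section{System equations and maximum latency time}

We start from the linearized equation of Ref.~\cite{HOE03}. A small deviation ${\bf y}$ from the UPO of an $N$-dimensional autonomous or periodically driven system obeys
\begin{equation}\label{linear}
\dot{\bf y}(t)={\bf J}(t){\bf y}(t)+{\bf M}(t)\sum_{k=0}^\infty R^k\left[{\bf y}(t-t_l-k\tau)-{\bf y}(t-t_l-(k+1)\tau)\right],
\end{equation}
with $0\le R<1$. The Jacobian ${\bf J}$ and the coupling ${\bf M}$ are real, continuous, and $\tau$-periodic. If the component along ${\bf n}$ is measured and a single parameter is modulated with gain $\gamma$, then ${\bf M}=\gamma\,{\bf b}(t)\otimes{\bf n}$, where ${\bf b}$ is the derivative of the vector field with respect to that parameter. We place no restriction on the rank or the size of ${\bf M}$.

A number $\mu$ with $|\mu|>R$ is a multiplier of the controlled orbit if Equation~(\ref{linear}) has a nonzero solution with ${\bf y}(t+\tau)=\mu{\bf y}(t)$. In terms of $z=1/\mu$ this means
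\begin{equation}\label{floquet}
\dot{\bf y}(t)={\bf J}(t){\bf y}(t)+K(z){\bf M}(t){\bf y}(t-t_l),\qquad {\bf y}(t-\tau)=z\,{\bf y}(t),\qquad K(z)=\frac{1-z}{1-Rz}.
\end{equation}
On the closed unit disk, $|K|\le K_0\equiv K(-1)=2/(1+R)$. We call the control \emph{successful} if all multipliers lie strictly inside the unit circle, except for a multiplier 1 that the uncontrolled orbit already has.

Let $\Phi(t)$ be the fundamental matrix of the uncontrolled system, so that $\Phi(t+\tau)=\Phi(t){\bf U}$. Let $\mu_1,\dots,\mu_N$ be the eigenvalues of ${\bf U}$, and put
\begin{equation}
\lambda=\tau^{-1}\max_j\ln|\mu_j|>0,\qquad \theta=t_l/\tau .
\end{equation}
The orbit is \emph{$d$-separated} if $d\le|\mu_j|\le1/d$, if $|\mu_i-\mu_j|\ge d$ for $i\ne j$, and if each $\mu_j$ either equals 1 or satisfies $|\mu_j-1|\ge d$. Every orbit with distinct multipliers is $d$-separated for some $d>0$. Any number of modes may be unstable.

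We will prove the following. Given $N$, $d$, and $\varepsilon>0$, there are a number $\theta_0$ and an integer $L$ such that for every $d$-separated UPO, every $R\in[0,1)$, and every $t_l\ge\theta_0\tau$:
\begin{itemize}
\item[(A)] If $\lambda t_l>\ln16+\varepsilon$, then for every ${\bf M}$ the controlled orbit has a multiplier outside the unit circle.
\item[(B)] If $\lambda t_l\le\ln16-\varepsilon$ and none of $\theta,2\theta,\dots,L\theta$ is an integer, then control is successful for some ${\bf M}$.
\end{itemize}
Let $t_{max}$ be the supremum of the latencies at which some coupling is successful. By (A), every UPO with distinct multipliers has
\begin{equation}\label{finite}
t_{max}\le\max\left\{\theta_0\tau,\ \frac{\ln16+\varepsilon}{\lambda}\right\}<\infty .
\end{equation}
Since (B) covers all irrational $\theta$ in its range, the two statements together give
\begin{equation}\label{main}
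\lambda\,t_{max}\longrightarrow\ln16=2.772\ldots\qquad\mbox{as }\lambda\tau\to0,
\end{equation}
uniformly over $d$-separated orbits and over $R$. This limit is the situation just past a generic period-doubling or torus bifurcation. Statement (A) is proved in Sections~III and IV, and statement (B) in Section~V. From now on we set $\tau=1$.

\section{Floquet exponents at arbitrary gain}

As in Refs.~\cite{JUS99,HOE03}, we regard the Floquet exponents as functions of a complex effective gain $\kappa$, which in the controlled system takes the value $K(z)z^\theta$. For large ${\bf M}$ these functions can be large and highly branched. In this section we show that stability forces a bound on them that is independent of ${\bf M}$.

Throughout, we assume that the controlled orbit has no multiplier outside the unit circle. We fix $\eta\in(0,1/2)$. The letters $C$ and $c$ denote positive constants that depend only on $N$, $d$, and $\eta$, and $\theta$ is assumed to exceed such a constant. We write $x^+=\max(x,0)$ and $\ln^+x=(\ln x)^+$.

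\subsection{Reduction to a matrix problem}

Let $q$ be a large prime, and let $p$ be an integer not divisible by $q$ with $|p/q-\theta|\le1/q$. Put ${\bf P}_i=\Phi((i+1)/q)\Phi(i/q)^{-1}$ and ${\bf M}_i={\bf M}(i/q)/q$, and consider
\begin{equation}\label{discrete}
{\bf y}_{i+1}={\bf P}_i{\bf y}_i+g\,{\bf M}_i{\bf y}_{i-p},\qquad {\bf y}_{i-q}=z\,{\bf y}_i .
\end{equation}
For $g=K(z)$ this is a discretization of Equation~(\ref{floquet}). Write
\begin{equation}\label{variables}
z=w^{-q},\qquad g=\kappa w^p,\qquad {\bf y}_i=w^i{\bf v}_i .
\end{equation}
Then ${\bf v}_i$ is $q$-periodic and $w{\bf v}_{i+1}={\bf P}_i{\bf v}_i+\kappa{\bf M}_i{\bf v}_{i-p}$. This is an eigenvalue problem $w{\bf v}=({\cal P}+\kappa{\cal M}){\bf v}$ of size $n=Nq$, with characteristic polynomial
\begin{equation}
H(\kappa,w)=\det(w-{\cal P}-\kappa{\cal M})=\prod_{i=1}^n\left(w-w_i(\kappa)\right),\qquad H(0,w)=\prod_{j=1}^N(w^q-\mu_j).
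\end{equation}
If $\zeta^q=1$, conjugation by the map ${\bf v}_i\mapsto\zeta^i{\bf v}_i$ gives the symmetry
\begin{equation}\label{symmetry}
H(\zeta^{-p}\kappa,\zeta w)=H(\kappa,w).
\end{equation}
Hence $F(z,g)\equiv w^{-n}H(gw^{-p},w)$ is a polynomial in $z$ and $g$. It satisfies $F(0,g)=1$, and for $z\ne0$ it vanishes exactly when Equation~(\ref{discrete}) has a nonzero solution.

For any fixed $r<1$ and all large $q$, the function $F(z,K(z))$ has no zero in $|z|\le r$. Suppose otherwise, and normalize the corresponding solutions by $\max_{0\le i\le q}|{\bf y}_i|=1$. They are bounded by 1 for all $i\le q$, and their increments there are $O(1/q)$. By the Arzel\`a--Ascoli theorem, a subsequence of their linear interpolants converges on $t\le1$ to a nonzero solution of Equation~(\ref{floquet}) with $|z|\le r$. The limit has $z\neq0$, since a solution that vanishes for $t\le0$ vanishes identically. It therefore extends to a Floquet solution with a multiplier outside the unit circle, contrary to our assumption.

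We now fix a large $q$, which may depend on ${\bf M}$, and write $\theta$ for $p/q$. Then $|\kappa|=|g||z|^\theta$, and we may assume
\begin{equation}\label{stable}
F(z,K(z))\neq0\qquad\mbox{for }|z|\le1-\theta^{-2}.
\end{equation}
We may also assume that $w_i(\kappa)\ne0$ for $|\kappa|\le2$, because ${\cal P}+\kappa{\cal M}$ differs from a cyclic shift by $O(1/q)$. None of the constants below depends on $q$.

\subsection{Counting functions}

Let $\langle\cdot\rangle_\sigma$ denote the mean over the circle $|\kappa|=e^\sigma$. The quantity that we will bound is
\begin{equation}
T(\sigma)=\Big\langle\frac1q\sum_{i=1}^n\ln^+|w_i(\kappa)^q|\Big\rangle_\sigma ,
\end{equation}
the mean total growth rate of the unstable modes at effective gain $e^\sigma$.

Let $W(z,\sigma)$ be the mean of $\ln|F(z,g)|$ over the circle $|g||z|^\theta=e^\sigma$. For each root $u$ of $u^q=z$ we have $F(z,g)=\prod_i(1-uw_i(\kappa))$ with $\kappa=gu^p$. Averaging over the circle and over the $q$ roots gives
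\begin{equation}\label{W}
W(z,\sigma)=T(\sigma)+\Big\langle\frac1q\sum_{i=1}^n k(z,w_i^q)\Big\rangle_\sigma,\qquad
k(z,\mu)\equiv\ln|1-z\mu|-\ln^+|\mu|\le\ln(1+|z|).
\end{equation}
Jensen's formula in the variable $g$ reads
\begin{equation}\label{jensen}
W(z,\sigma)-\ln|F(z,0)|=\sum_{g:\,F(z,g)=0}\ln^+\frac{e^\sigma}{|g||z|^\theta}\ \ge0 .
\end{equation}
Since $T$ is the mean of $W$ over $|z|=1$, it is nondecreasing in $\sigma$.

The polynomial $H$ has no repeated factor, because $H(0,w)$ has simple roots. For $e^\sigma\le2$, let $S_\sigma$ be the normalization of the curve $H=0$ over the disk $|\kappa|<e^\sigma$. It is a possibly disconnected Riemann surface that covers this disk with $n$ sheets, and $z$ and $g$ are holomorphic on it. Apart from finitely many exceptions, each zero $(z,g)$ of $F$ with $|g||z|^\theta<e^\sigma$ corresponds to $q$ points of $S_\sigma$.

For a holomorphic function $h$ on $Y\subset S_\sigma$, let ${\rm area}(h;Y)$ be the area of $h(Y)$, counted with multiplicity and divided by $q$. Define
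\begin{equation}
V(\sigma)={\rm area}\left(z;\,S_\sigma\cap\{|z|<3\}\right).
\end{equation}
Integrating Equation~(\ref{jensen}) over $|z|<3$ and using Equation~(\ref{W}), we obtain
\begin{equation}\label{V}
\int_{-\infty}^\sigma V(\sigma')\,d\sigma'\le C\,(1+T(\sigma)).
\end{equation}

Next let $qB(\sigma)$ be the number of zeros in $|\kappa|<e^\sigma$ of the discriminant $D(\kappa)=\prod_{i<l}(w_i-w_l)^2$. We have
\[
|D(0)|=q^n\prod_j|\mu_j|^{q-1}\prod_{i\neq j}|\mu_i-\mu_j|^q\ge q^nC^{-q}.
\]
Hadamard's inequality for the Vandermonde determinant gives $|D|\le n^n\prod_i\max(1,|w_i|)^{2n}$. By Jensen's formula,
\begin{equation}\label{B}
\int_{-\infty}^\sigma B(\sigma')\,d\sigma'\le2N\,T(\sigma)+C .
\end{equation}
This is the classical ramification estimate for algebroid functions \cite{ULL32}, normalized so that $q$ drops out. By Equation~(\ref{symmetry}) the zeros of $D$ come in groups of $q$, so $B(\sigma)$ is an integer.

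\subsection{An area estimate from stability}

Put $e^{\sigma_*}=(1-\eta)K_0$. Let $Q'$ and $Q$ be the open neighborhoods of the segment $[-1,0]$ of radii $a$ and $2a$ in the $z$ plane. We choose $a=a(\eta)\le1/4$ so small that $|K|\ge(1-\eta/2)K_0$ on $Q\cap\{|z|\ge1-a\}$ for all $R$. The functions $K$, $1/K$, and $K'$ are bounded on $Q$, uniformly in $R$. For $\sigma\le\sigma_*$ consider
\begin{equation}
f=\frac{g}{K(z)}\qquad\mbox{on}\qquad X_\sigma=S_\sigma\cap\{z\in Q,\ \kappa\ne0\}.
\end{equation}
This function has no zeros, and it also omits the value 1. Indeed, at a point with $f=1$, Equation~(\ref{stable}) would give $|z|>1-\theta^{-2}$. Then $|\kappa|=|K(z)||z|^\theta>e^{\sigma_*}$ for large $\theta$, which is impossible.

The first Betti number of $X_\sigma$ satisfies
\begin{equation}\label{betti}
b_1(X_\sigma)\le q\,(B(\sigma)+N).
\end{equation}
To see this, note first that by the Riemann--Hurwitz formula $b_1(S_\sigma)$ is at most the total branching order over the $\kappa$ disk, which is at most $qB(\sigma)$. Restriction to $z\in Q$ does not increase $b_1$. For if a cycle in $\{z\in Q\}$ bounds a compact two-chain in $S_\sigma$, then the maximum principle and the convexity of $Q$ place that chain in $\{z\in Q\}$. Finally, removing the points with $\kappa=0$ adds at most $n=qN$.

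Give each component of $X_\sigma$ its complete hyperbolic metric of curvature $-1$, with area element $dA$. We use the standard decomposition of hyperbolic surfaces of finite type (Ref.~\cite{BOR07}, Chapter~2). A component with $b_1\ge2$ consists of a convex core of area $2\pi(b_1-1)$, which includes any cusps, and finitely many funnels. Any other component is a disk, a punctured disk, or an annulus made of two funnels.

The metric of a funnel, a disk, or a punctured disk is $dr^2+m(r)^2d\phi^2$, with $m=\cosh r$ on $r>0$, $m=\sinh r$ on $r>0$, or $m=e^r$ on the real line, respectively. In each case the primitive $m_1$ of $m$ that vanishes at the lower endpoint satisfies $0\le m_1\le m$. If $\chi$ is a Lipschitz function of compact support in $X_\sigma$, then $\int\chi^2m\,dr=-2\int\chi\chi_r m_1\,dr$. The Cauchy--Schwarz inequality gives $\int\chi^2m\,dr\le4\int\chi_r^2m\,dr$. Summing over all pieces, we find for $0\le\chi\le1$
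\begin{equation}\label{hardy}
\int_{X_\sigma}\chi^2\,dA\le4\int_{X_\sigma}|\nabla\chi|^2\,dA+2\pi b_1(X_\sigma).
\end{equation}
By the Schwarz--Pick lemma, $dA$ on the left may be replaced by the pullback under $f$ of the hyperbolic area of $\mathbb C\setminus\{0,1\}$. The result is an inequality of the kind used in Ahlfors' theory of covering surfaces \cite{AHL35}.

We apply it on $X_{\sigma+\delta}$, where $0<\delta\le1$ and $\sigma+\delta\le\sigma_*$, with $\chi=\chi_1(z)\chi_2(\ln|\kappa|)$. Here $\chi_1$ is a fixed cutoff that equals 1 on $Q'$ and has compact support in $Q$. The piecewise linear function $\chi_2$ equals 1 on $[-l,\sigma]$ and vanishes outside $[-l-1,\sigma+\delta/2]$, and we let $l\to\infty$. The Dirichlet integral is conformally invariant, so it can be evaluated in the coordinates $z$ and $\ln\kappa$. It is at most $Cq[V(\sigma+\delta)+1/\delta]$.

Now define
\begin{equation}
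G(\sigma)={\rm area}\left(g;\,S_\sigma\cap\{z\in Q',\ 1<|g|<2\}\right).
\end{equation}
On this set $f$ is bounded, so the hyperbolic density of $\mathbb C\setminus\{0,1\}$ at $f$ is at least $c$. Moreover $|dg|^2\le C(|df|^2+|dz|^2)$, since $g=fK(z)$. Equations~(\ref{betti}) and (\ref{hardy}) therefore yield
\begin{equation}\label{G}
G(\sigma)\le C\left[\delta^{-1}+V(\sigma+\delta)+B(\sigma+\delta)\right].
\end{equation}

\subsection{A bound that is independent of the coupling}

We will estimate the integral of $G$ from above and from below. To integrate Equation~(\ref{G}) we must first locate the set where $G$ is nonzero.

Let $e^{\sigma_1}$ be the smallest modulus of a zero of $D$, with $\sigma_1=\infty$ if there is none. Given $\sigma\le\sigma_*$, put $\sigma_2=\min(\sigma,\sigma_1)$. Since $B\ge1$ beyond $\sigma_1$, Equation~(\ref{B}) gives
\begin{equation}\label{sigma2}
\sigma-\sigma_2\le2N\,T(\sigma)+C.
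\end{equation}
In $|\kappa|<e^{\sigma_2}$ the exponents $s_i(\kappa)=q\ln w_i(\kappa)$ are holomorphic. The symmetry (\ref{symmetry}) permutes the $q$ branches that start from the same $\mu_j$ transitively, while rotating $\kappa$. The circular means of $({\rm Re}\,s_i)^+$ are therefore at most $T(\sigma)$, and those of $|{\rm Re}\,s_i|$ are at most $2T(\sigma)+C$. The Schwarz integral formula then gives
\begin{equation}\label{branch}
|s_i(\kappa)-s_i(0)|\le C\,(1+T(\sigma))\,|\kappa|\,e^{-\sigma_2}\qquad\mbox{for }|\kappa|\le e^{\sigma_2-1}.
\end{equation}
Because $|g|=|\kappa|e^{\theta\,{\rm Re}\,s_i}$, it follows that $G(\sigma')=0$ whenever
\[
\sigma'\le\min\{-C\theta,\ \sigma_2-1-\ln(1+T(\sigma))\}.
\]
Together with Equation~(\ref{sigma2}), this shows that the set of $\sigma'\le\sigma$ with $G(\sigma')>0$ has length at most $C(\theta+T(\sigma))$.

We integrate Equation~(\ref{G}) over this set, using the shift 1 for $\sigma'\le\sigma-1$ and the shift $\delta$ for $\sigma-1<\sigma'\le\sigma-\delta$. By Equations~(\ref{V}) and (\ref{B}),
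\begin{equation}\label{upper}
\int_{-\infty}^{\sigma-\delta}G(\sigma')\,d\sigma'\le C\left[\theta+\delta^{-1}+T(\sigma)\right].
\end{equation}

For the lower bound let $\sigma_*-1\le\sigma\le\sigma_*$. For $1<|g|<2$ put $r=(e^\sigma/|g|)^{1/\theta}=1+O(1/\theta)$ and $\Omega=Q'\cap\{|z|<r\}$. By the definition of $G$,
\begin{equation}\label{count}
\int_{-\infty}^{\sigma}G(\sigma')\,d\sigma'=\theta\int_{1<|g|<2}\ \sum_{z\in\Omega:\,F(z,g)=0}\ln\frac r{|z|}\ d^2g .
\end{equation}
The Green function of $\Omega$ with pole at 0 is at most $\ln(r/|z|)$, and $F(0,g)=1$. By the Poisson--Jensen formula, the sum in Equation~(\ref{count}) is thus at least $\int_{\partial\Omega}\ln|F(z,g)|\,d\omega(z)$, where $\omega$ is harmonic measure seen from 0. We average this expression over $\arg g$. On the arc $\Gamma=Q'\cap\{|z|=r\}$ the integrand becomes $W(z,\sigma)$. On the rest of $\partial\Omega$ it is at least $\ln|F(z,0)|\ge\sum_jk(z,\mu_j)$, by Equation~(\ref{jensen}).

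The terms containing $k$ contribute only a constant. If $|\mu|\le2/a$, subharmonicity gives $\int k\,d\omega\ge-\ln(2/a)$. If $|\mu|>2/a$, the same bound holds pointwise, because $|z|\ge a$ on $\partial\Omega$. Since also $k\le\ln3$ there, we have $\int|k(z,\mu)|\,d\omega\le C$ for all $\mu$. Furthermore $\omega(\Gamma)\ge c$, because $\omega(\Gamma)$ is at least the harmonic measure in $Q'$ of the fixed arc $\partial Q'\cap\{|z|\ge1+a/2\}$. Equation~(\ref{W}) now gives
\begin{equation}\label{lower}
\int_{-\infty}^{\sigma}G(\sigma')\,d\sigma'\ge\theta\,\left[c\,T(\sigma)-C\right].
\end{equation}

Here $T$ carries a factor $\theta$ that it lacks in Equation~(\ref{upper}). Combining the two bounds,
\begin{equation}
T(\sigma-\delta)\le\frac C\delta+\frac C\theta\,T(\sigma)\qquad\mbox{for }\sigma_*-1\le\sigma-\delta<\sigma\le\sigma_* .
\end{equation}
For $\theta\ge4C$, the numbers $T_j=T(\sigma_*-2^{-j}\eta)$ obey $T_j\le2^{j+1}C/\eta+T_{j+1}/4$. They are bounded by the finite number $T(\sigma_*)$, so iteration gives $T_0\le4C/\eta$. Since $(1-\eta)e^{-\eta}\ge1-2\eta$, we conclude that
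\begin{equation}\label{apriori}
T(\sigma)\le C\qquad\mbox{whenever }e^\sigma\le(1-2\eta)K_0 .
\end{equation}

\section{Upper limit for the latency time}

We now show that for long latency the leading mode cannot interact with the others, and we deduce (A). Two classical results are needed.
\begin{itemize}
\item \emph{The Hurwitz--Carath\'eodory theorem} (see Ref.~\cite{NEH47}). If $f$ is holomorphic in $|\kappa|<\rho$, vanishes at 0 and nowhere else, and omits the value 1, then $\rho|f'(0)|\le16$.
\item \emph{Bishop's theorem} \cite{BIS64,CHI89}. A sequence of pure one-dimensional analytic subsets of a domain in $\mathbb C^2$ with bounded areas has a subsequence that converges, locally in the Hausdorff sense, to a set that is either empty or again analytic of pure dimension one.
\end{itemize}

Suppose that (A) is false. Then there is a sequence of $d$-separated systems, labeled by $\nu$, with no controlled multiplier outside the unit circle and with
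\begin{equation}\label{contra}
\theta_\nu\to\infty,\qquad\lambda_\nu\theta_\nu>\ln16+\varepsilon .
\end{equation}
We discretize each system so finely that Equation~(\ref{contra}) is preserved. Let $s_\nu^0$ be the principal logarithm of a multiplier of largest modulus, so that ${\rm Re}\,s_\nu^0=\lambda_\nu$. Along a subsequence, $s_\nu^0\to s_0$ and $R_\nu\to R\in[0,1]$. The point $z_0=e^{-s_0}$ lies in the closed unit disk and differs from 1. Hence $K_\nu\to K$ uniformly near $z_0$, and $0<|K(z_0)|\le K_0$. Choose
\begin{equation}
e^{-\varepsilon}|K(z_0)|<\rho'<\rho<\rho''<|K(z_0)| ,
\end{equation}
and take $\eta$ so small that Equation~(\ref{apriori}) holds at $e^\sigma=\rho''$. From here on, $\nu$ is large and constants are independent of $\nu$.

Let $\Delta$ be a disk about $s_0$, of radius less than 1, on which $K_\nu(e^{-s})$ is holomorphic, uniformly convergent, and at least $\rho''$ in modulus. We take it so small that $s_\nu^0$ is the only uncontrolled exponent in the concentric disk of twice the radius. Let $Z_\nu$ be the zero set of
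\[
h_\nu(\kappa,s)=H_\nu(\kappa,e^{s/q_\nu})\qquad\mbox{in }\{|\kappa|<\rho\}\times\Delta .
\]
These sets have three properties.

First,
\begin{equation}\label{omit}
f_\nu\equiv\frac{\kappa\,e^{\theta_\nu s}}{K_\nu(e^{-s})}\ne1\qquad\mbox{on }Z_\nu .
\end{equation}
Indeed, $f_\nu=1$ would give a zero $z=e^{-s}$ of $F(z,K_\nu(z))$ with $|z|^{\theta_\nu}\le\rho/\rho''$, in conflict with Equation~(\ref{stable}).

Second, the areas of the $Z_\nu$ are bounded. The area of an analytic curve is the sum of the areas of its two coordinate projections, counted with multiplicity. The $q$ images of $Z_\nu$ under the symmetry (\ref{symmetry}) are disjoint, so the projection to $\kappa$ has area at most $N\pi\rho^2$. The projection to $s$ has area at most $CV(\ln\rho)$. This is bounded by Equations~(\ref{V}) and (\ref{apriori}), because $V$ is nondecreasing and $\rho<\rho''$.

Third, Equations~(\ref{sigma2}), (\ref{branch}), and (\ref{apriori}) provide a fixed $\rho_1>0$ such that, over $|\kappa|<\rho_1$, the set $Z_\nu$ is the graph of one holomorphic function $s_\nu(\kappa)$ with $|s_\nu(\kappa)-s_\nu^0|\le C|\kappa|$.

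If this graph continues within $Z_\nu$ over a disk $|\kappa|<\tilde\rho$, then along it $f_\nu$ vanishes only at $\kappa=0$ and omits 1. The Hurwitz--Carath\'eodory theorem then gives
\begin{equation}\label{sixteen}
\lambda_\nu\theta_\nu\le\ln16+\ln\frac{|K_\nu(e^{-s_\nu^0})|}{\tilde\rho}.
\end{equation}
Taking $\tilde\rho=\rho_1$ shows that $\lambda_\nu\to0$, so $s_0$ is purely imaginary. It remains to show that we may take $\tilde\rho=\rho'$.

By Bishop's theorem, a subsequence of the $Z_\nu$ converges to an analytic curve $Z$. By the third property, $Z$ meets $\kappa=0$ exactly at the point $(0,s_0)$. We claim that $Z$ has no isolated intersection with a line $s=iy$, $y$ real, at a point with $\kappa=\kappa_0\ne0$.

Suppose it had one. There would be a closed disk $D_0$ about $\kappa_0$, contained in $0<|\kappa|<\rho$, and a small $r_1>0$ such that $Z$ misses $\partial D_0\times\{|s-iy|\le r_1\}$. Then $Z_\nu$ misses this set too. It also contains points $(\kappa_\nu',s_\nu')\to(\kappa_0,iy)$, so $h_\nu(\cdot,s_\nu')$ has positive winding number along $\partial D_0$. Let $j_\nu$ be an integer nearest to $\theta_\nu y/2\pi$, and fix branches of the logarithms in the equation
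\[
s=\theta_\nu^{-1}\left[\ln K_\nu(e^{-s})-\ln\kappa+2\pi i j_\nu\right].
\]
By the contraction principle it has a holomorphic solution $s=\hat s_\nu(\kappa)$ on $D_0$ that tends uniformly to $iy$. On the graph of this solution $f_\nu=1$. The linear homotopy from $s_\nu'$ to $\hat s_\nu(\kappa)$ stays in $|s-iy|\le r_1$ and so preserves the winding number. Thus $h_\nu(\kappa,\hat s_\nu(\kappa))$ has a zero in $D_0$. This contradicts Equation~(\ref{omit}) and proves the claim.

Now suppose that an irreducible component of $Z$ meets the line $s=s_0$ without being equal to it. The coordinate $s$ is nonconstant on this component, so its image is open and contains a segment of the imaginary axis. Since $Z$ has only countably many components, the segment contains a point $iy\neq s_0$ whose line is not contained in $Z$. The intersections of that line with $Z$ are isolated and have $\kappa\ne0$, which the claim forbids.

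The components of $Z$ other than the line $s=s_0$ therefore form a closed set disjoint from that line. Consequently, for some small $r_2>0$, both $Z$ and $Z_\nu$ miss $\{|\kappa|\le\rho'\}\times\{|s-s_0|=r_2\}$. By the argument principle, $h_\nu(\kappa,\cdot)$ has exactly one zero in $|s-s_0|<r_2$ for every $|\kappa|\le\rho'$, as it does for $\kappa=0$. This zero depends holomorphically on $\kappa$. Equation~(\ref{sixteen}) with $\tilde\rho=\rho'$ now contradicts Equation~(\ref{contra}), and (A) is proved.

\section{Gain profiles that reach the limit}

For weak coupling the exponent depends almost linearly on $\kappa$, which leads to Equation~(\ref{first}). To approach the bound of Section~IV, many orders in $\kappa$ must contribute. We use a train of pulses for which all orders can be prescribed and summed exactly.

With ${\bf v}=\Phi^{-1}{\bf y}$, Equation~(\ref{floquet}) becomes
\begin{equation}
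\dot{\bf v}(t)=K(z){\bf E}(t){\bf v}(t-\theta),\qquad{\bf v}(t-1)=z{\bf U}{\bf v}(t),\qquad{\bf E}(t)=\Phi(t)^{-1}{\bf M}(t)\Phi(t-\theta).
\end{equation}
The coupling ${\bf M}$ is periodic exactly when ${\bf E}(t+1)={\bf U}^{-1}{\bf E}(t){\bf U}$. We take ${\bf E}=\sum_j\beta_j(t)\Pi_j$, where the $\Pi_j$ are the spectral projectors of ${\bf U}$. The $\beta_j$ have period 1 and are complex conjugate for conjugate multipliers, so that ${\bf M}$ is real and periodic. We put $\beta_j=0$ if $|\mu_j|<1$ or $\mu_j=1$, which leaves those modes unchanged. Dropping the index, each remaining mode obeys
\begin{equation}\label{scalar}
\dot v(t)=K(z)\beta(t)v(t-\theta),\qquad v(t-1)=z\mu\,v(t).
\end{equation}

Suppose that none of $\theta,\dots,L\theta$ is an integer. For small $h>0$ the intervals
\[
I_k=\{t:|t+k\theta|\le(3k+1)h\},\qquad k=0,\dots,L,
\]
are then disjoint modulo 1. Let $\psi$ be the periodic extension of a smooth pulse of unit integral supported in $[-h,h]$, and set
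\begin{equation}\label{pulses}
\beta(t)=c_1\psi(t)+\sum_{k=1}^{L-1}c_{k+1}\left[\psi(t+k\theta+3kh)-\psi(t+k\theta-3kh)\right].
\end{equation}
Thus $I_0$ contains one pulse, $I_1,\dots,I_{L-1}$ each contain two opposite pulses, and $I_L$ contains none.

For $k\ge1$, the function $\beta$ vanishes on the central part $|t+k\theta|\le(3k-1)h$ of $I_k$, so $v$ has a constant value $v_k$ there. If $t\in I_k$ with $k<L$, the delayed time $t-\theta$ lies in the central part of $I_{k+1}$. The first pulse of a pair therefore changes $v$ by $K(z)c_{k+1}v_{k+1}$, and the second undoes this change exactly. Outside the intervals $I_k$ and their translates, $v$ is consequently a step function, equal to $(z\mu)^jv_0$ on $(-j,-j+1)$ for some constant $v_0$. With $c_{L+1}=0$ we obtain
\[
v_k=(z\mu)^{\lceil k\theta\rceil}v_0+K(z)c_{k+1}v_{k+1}\quad(1\le k\le L),\qquad(1-z\mu)v_0=K(z)c_1v_1 .
\]
If $v_0=0$, the solution vanishes identically. The exact characteristic equation is therefore
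\begin{equation}\label{exact}
1-z\mu=\sum_{k=1}^Lc_1c_2\cdots c_k\,K(z)^k(z\mu)^{\lceil k\theta\rceil}.
\end{equation}

Let $P(u)=\sum_{k=1}^L\alpha_ku^k$ have real nonzero coefficients, and choose
\begin{equation}\label{weights}
c_1=\frac{\alpha_1}{\theta K(1/\mu)},\qquad c_k=\frac{\alpha_k}{\alpha_{k-1}K(1/\mu)}\quad(2\le k\le L).
\end{equation}
For $d$-separated orbits, $K(1/\mu)$ is bounded away from zero. With $z\mu=e^{-x/\theta}$ and $|{\rm Im}\,x|\le\pi\theta$, Equation~(\ref{exact}) takes the form
\begin{equation}\label{scaled}
\theta\left(1-e^{-x/\theta}\right)=\sum_{k=1}^L\alpha_k\left(\frac{K(z)}{K(1/\mu)}\right)^ke^{-x\lceil k\theta\rceil/\theta}.
\end{equation}
Suppose that $\lambda\theta\le\ell$. A root with $|z|\le1$ has ${\rm Re}\,x\ge-\ell$. The right side of Equation~(\ref{scaled}) is then bounded, and so for large $\theta$ is $x$. If such roots existed along a sequence of $d$-separated systems with $\theta\to\infty$, we would have $K(z)/K(1/\mu)\to1$, uniformly in $R$. A limit point of the roots would then satisfy
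\begin{equation}\label{limit}
x=P(e^{-x}),\qquad{\rm Re}\,x\ge-\ell .
\end{equation}
Hence, if Equation~(\ref{limit}) has no solution, control is successful for all $\theta$ above a threshold that depends only on $P$, $\ell$, and $d$.

A solution of Equation~(\ref{limit}) gives $ue^{P(u)}=1$ with $u=e^{-x}$ and $|u|\le e^\ell$. To exclude this we use the elliptic modular function, which is extremal in the Hurwitz--Carath\'eodory theorem \cite{NEH47}. Written as
\begin{equation}
f_*(u)=u\prod_{j=1}^\infty\left(\frac{1+(u/16)^{2j}}{1+(u/16)^{2j-1}}\right)^8,
\end{equation}
it is holomorphic in $|u|<16$ and omits the value 1. We have $f_*(u)=ue^{P_*(u)}$, where
\begin{equation}
P_*(u)=8\sum_{j=1}^\infty(-1)^j\ln\left[1+(u/16)^j\right]=-\frac u2+\frac{3u^2}{64}-\frac{u^3}{384}+\cdots .
\end{equation}
Take $\ell=\ln16-\varepsilon$. On the closed disk $|u|\le e^\ell$ this Taylor series converges uniformly, and $f_*$ stays away from 1. A sufficiently long truncation $P$, with any vanishing coefficient $\alpha_k$ replaced by a small nonzero one, therefore satisfies $ue^{P(u)}\ne1$ there. Its degree $L$ depends only on $\varepsilon$. This proves (B).

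Three pulses per period are already enough to exceed Equation~(\ref{first}). Take $L=2$, $\alpha_1=-2e^{-3/2}$, and $\alpha_2=e^{-3}/2$. With $\xi=x+3/2$, Equation~(\ref{limit}) becomes
\[
\Psi(\xi)\equiv\tfrac32-2e^{-\xi}+\tfrac12e^{-2\xi}-\xi=0 .
\]
On the imaginary axis ${\rm Re}\,\Psi(iy)=(1-\cos y)^2\ge0$, and the only zero is at the origin, where $\Psi\sim-\xi^3/3$. Follow the boundary of the right half plane, indented at the origin. The argument of $\Psi$ gains $\pi$ on each half of the axis and on the large semicircle, and it loses $3\pi$ on the indentation. There are thus no zeros with ${\rm Re}\,\xi>0$, and every $\ell<3/2$ is admissible.

The construction does not require access to all components of the state. It can be carried out with one sensor and one actuator in either of two ways.
\begin{itemize}
\item \emph{Constant gain.} Suppose that the only mode to be controlled is a flip mode, with ${\bf U}{\bf e}=\mu{\bf e}$, and that ${\bf n}\cdot\Phi(t){\bf e}$ does not vanish identically on any interval. After translating the pulse train and reducing $h$, we may define the periodic vector
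\[
{\bf b}(t)=\frac{\beta(t)\,\Phi(t){\bf e}}{{\bf n}\cdot\Phi(t-\theta){\bf e}} ,
\]
extended by zero outside the pulses. For ${\bf M}={\bf b}\otimes{\bf n}$ the other components of ${\bf v}$ are constant, so they vanish unless $1/z$ is one of their own multipliers. The remaining component obeys Equation~(\ref{scalar}). The limit (\ref{main}) is therefore reached within the class of systems studied in Ref.~\cite{HOE03}.
\item \emph{Prescribed sensor and actuator.} Let ${\bf M}=\gamma(t)\,{\bf b}(t)\otimes{\bf n}$, with ${\bf b}$ and ${\bf n}$ given. Suppose that the $N^2$ entries of $\Phi(t)^{-1}[{\bf b}(t)\otimes{\bf n}]\Phi(t-\theta)$ are linearly independent on every interval. A smooth periodic scalar gain $\gamma$, supported on the pulses, can then reproduce the integral of ${\bf E}$ over each pulse. These integrals commute with ${\bf U}$ and so are the same in every period. Only they enter Equation~(\ref{exact}), since each pulse reads a constant delayed signal.
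\end{itemize}

Finally, some lower bound on $\theta$ is needed in (A). For $L=1$ and $0<\theta<1$, Equation~(\ref{exact}) is the characteristic equation of ETDAS for a map, which can stabilize every $\mu$ with $-(3+R)/(1-R)<\mu<-1$ \cite{SOC94,CLA07}. For latencies shorter than one period, $\lambda t_l$ can therefore be made arbitrarily large by taking $R$ close to 1.

\section{Conclusion}

The existence of a maximum latency for ETDAS is not an artifact of perturbation theory. It holds for every UPO with distinct multipliers and for all couplings with the period of the orbit, including those that mix stable and unstable modes strongly. Its first-order value, however, is not the true limit. For weakly unstable orbits, higher orders increase the admissible latency by the factor $\ln16$, and by no more.

These results concern linear stability. The threshold $\theta_0$ comes from a compactness argument and is not explicit, and we have not treated repeated multipliers. The profiles that approach the limit must be matched to the latency. Their narrow pulses are the price of the longer loop, and their tolerance to noise and to finite bandwidth remains to be determined.

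\begin{thebibliography}{99}
\bibitem{PYR92} K. Pyragas, Phys. Lett. A {\bf 170}, 421 (1992).
\bibitem{SOC94} J. E. S. Socolar, D. W. Sukow, and D. J. Gauthier, Phys. Rev. E {\bf 50}, 3245 (1994).
\bibitem{SUK97} D. W. Sukow, M. E. Bleich, D. J. Gauthier, and J. E. S. Socolar, Chaos {\bf 7}, 560 (1997).
\bibitem{JUS99} W. Just, D. Reckwerth, E. Reibold, and H. Benner, Phys. Rev. E {\bf 59}, 2826 (1999).
\bibitem{HOE03} P. H\"ovel and J. E. S. Socolar, Phys. Rev. E {\bf 68}, 036206 (2003); arXiv:nlin/0302033.
\bibitem{HOE05} P. H\"ovel and E. Sch\"oll, Phys. Rev. E {\bf 72}, 046203 (2005).
\bibitem{DAH07} T. Dahms, P. H\"ovel, and E. Sch\"oll, Phys. Rev. E {\bf 76}, 056201 (2007).
\bibitem{CLA07} J. C. Claussen, in \emph{Handbook of Chaos Control}, 2nd ed., edited by E. Sch\"oll and H. G. Schuster (Wiley-VCH, Weinheim, 2008); arXiv:0712.4221.
\bibitem{SIE16} J. Sieber, Proc. R. Soc. A {\bf 472}, 20150593 (2016); arXiv:1508.05671.
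\bibitem{INS08} T. Insperger and G. St\'ep\'an, IFAC Proc. Vol. {\bf 41}(2), 11491 (2008).
\bibitem{ZHO22} B. Zhou, W. Michiels, and J. Chen, IEEE Trans. Autom. Control {\bf 67}, 557 (2022).
\bibitem{NEH47} Z. Nehari, Amer. J. Math. {\bf 69}, 70 (1947).
\bibitem{BLO95} V. D. Blondel, R. Rupp, and H. S. Shapiro, Complex Variables Theory Appl. {\bf 28}, 189 (1995).
\bibitem{BER13} W. Bergweiler and A. Eremenko, J. Anal. Math. {\bf 119}, 365 (2013); arXiv:1111.2296.
\bibitem{DMI18} D. Dmitrishin, P. Hagelstein, A. Khamitova, and A. Stokolos, SIAM J. Control Optim. {\bf 56}, 148 (2018).
\bibitem{ULL32} E. Ullrich, J. Reine Angew. Math. {\bf 167}, 198 (1932).
\bibitem{BOR07} D. Borthwick, \emph{Spectral Theory of Infinite-Area Hyperbolic Surfaces} (Birkh\"auser, Boston, 2007).
\bibitem{AHL35} L. V. Ahlfors, Acta Math. {\bf 65}, 157 (1935).
\bibitem{BIS64} E. Bishop, Michigan Math. J. {\bf 11}, 289 (1964).
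\bibitem{CHI89} E. M. Chirka, \emph{Complex Analytic Sets} (Kluwer, Dordrecht, 1989), \S15.
\end{thebibliography}

\end{document}
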